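\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\inte}{int}

\title{Generalized Jacobians of maximal rank:\\
failure of the Lipschitz submersion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions in which the maximal rank theorem of differential
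calculus holds for Lipschitz maps and Clarke's generalized Jacobian. For all
$n>m\ge2$ we find a Lipschitz map from $\R^n$ to $\R^m$ whose derivatives lie
in a compact convex set of surjective matrices, but which has no Lipschitz
right inverse on any open set. H\"older exponents close to~$1$ fail as well.
Under the same condition a level set can have Hausdorff dimension greater than
$n-m$. On the other hand, a H\"older continuous right inverse always exists.
It follows that maximal rank of the generalized Jacobian guarantees a
bi-Lipschitz normal form exactly if $m=1$ or $n\le m$.
\end{abstract}

\section{Introduction}

This paper is concerned with the equation $F(x)=y$ for a locally Lipschitz map
$F$ from an open subset of $\R^n$ to $\R^m$. The usual substitute for the
derivative of such a map is Clarke's generalized Jacobian
\[
 \partial F(x)=\conv\big\{\lim_{j\to\infty}DF(x_j)\ \big|\
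 x_j\to x,\ F\text{ is differentiable at }x_j\big\}.
\]
Extending the scalar case from Sch\"onherr \& Schuricht \cite{SS},
Schuricht \cite{S} showed that
\begin{equation}\label{dens}
 \partial F(x)=\Big\{\int DF\,d\mu\ \Big|\ \mu\in\Dens_x\Big\},
\end{equation}
where $\Dens_x$ is the set of finitely additive density measures at $x$. From
this he derived the mean value theorem and the sum, product and chain rules.
The next result one expects of a differential calculus is the maximal rank
theorem. Call $x$ a {\it regular point} of $F$ if all matrices in
\eqref{dens} have rank $\min\{m,n\}$. Near a regular point, a $C^1$ map is
linear in suitable coordinates. For $n\ge m$ it therefore has a $C^1$ right
inverse, and its level sets are manifolds of dimension $n-m$. The question is
whether the same is true with ``Lipschitz'' in place of ``$C^1$''.

For $n=m$ the answer is yes, by the inverse function theorem of Clarke
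\cite{C76}. For $n>m$ one can reduce to that theorem if all matrices in
$\partial F(x)$ are injective on one and the same $m$-dimensional subspace
(cf.\ \cite[Section~7.1]{C83}). Such a subspace need not exist at a regular
point, see Izmailov \cite{I} and Bartl \& Fabian \cite{BF}. This excludes a
linear completion of $F$ to an invertible map, but not a nonlinear one, and
several results point in the positive direction. Pourciau \cite{P} proved that
$F$ is open near a regular point. Dontchev conjectured the existence of a
continuous local right inverse that is calm at the base point
(cf.\ \cite[Section~1]{V}), and continuous right inverses were then
constructed by Arutyunov, Izmailov \& Zhukovskiy \cite{AIZ}. Kondo \cite{Ko}
showed that everywhere regular maps between compact manifolds are uniform
limits of smooth fibrations. To our knowledge it has remained open whether the
right inverse can be chosen Lipschitz, and whether regular level sets are
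Lipschitz manifolds.

We show that both statements are false whenever $n>m\ge2$. There are an
absolute constant $\beta>0$ and a compact convex set of surjective matrices
such that, among the Lipschitz maps with derivatives in this set,
\begin{itemize}
\item one has a level set of Hausdorff dimension at least $n-m+\beta$
(Theorem~\ref{level}),
\item one has no $\alpha$-H\"older right inverse on any nonempty open set, for
any $\alpha>1/(1+\beta)$ (Corollary~\ref{noinv}).
\end{itemize}
For maps from $\R^3$ to $\R^2$ the second property is even typical in the sense
of Baire (Theorem~\ref{generic}). Conversely, we prove that at a regular point
there is always a right inverse that is H\"older continuous with {\it some}
exponent (Theorem~\ref{holder}). Thus H\"older continuity is the regularity
that Clarke's condition provides in general. Altogether, the Lipschitz maximal
rank theorem holds if and only if $m=1$ or $n\le m$ (Theorem~\ref{normal}).

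Let us describe the mechanism for $n=3$ and $m=2$. A convex set of surjective
matrices orients all level sets in a consistent way. The image of a right
inverse $G$ cuts each level set into an upper and a lower part. Suppose that an
arc $\Gamma$ runs in the positive direction at small scales and that
\begin{equation}\label{flat}
 |F(x)-F(x')|\le C|x-x'|^{1+\beta}\qquad\text{for }x,x'\in\Gamma .
\end{equation}
If $G$ is $\alpha$-H\"older with $\alpha(1+\beta)>1$, then $\Gamma$ behaves
like a level set where it meets the image of $G$: it cannot pass from the upper
to the lower part. However, the positively oriented kernels of a convex set of
surjective matrices can have the origin in the interior of their convex hull.
A polygon with these directions can travel anywhere, in particular downwards.
We replace it by a fractal arc with the same directions and modify $F$ so that
\eqref{flat} holds.

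That \eqref{flat} does not force $F$ to be constant on $\Gamma$ is the
phenomenon discovered by Whitney \cite{W}. The tangent vectors of our arc form
a martingale with small jumps between adjacent intervals, as in Kahane
\cite{Ka}. Its directions move on a tripod, an idea suggested by the
``propeller'' of Kendall \cite{Ke}.

Section~\ref{pre} recalls what we need about generalized Jacobians. In
Section~\ref{arcs} we introduce the matrices and construct the arcs.
Section~\ref{maps} contains the modification of a map along an arc and the
resulting obstruction to right inverses. In Section~\ref{app} we apply this to
level sets, right inverses and normal forms, and we prove the positive results.

\bigskip
{\it Notation.}
We write $|\cdot|$ for the Euclidean norm of a vector, the operator norm of a
matrix, and the length of an interval. The interior and the convex hull of a
set $M$ are $\inte M$ and $\conv M$, and $\dim M$ is its Hausdorff dimension.
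The term ``a.e.'' refers to Lebesgue measure. A map $G$ is $\alpha$-H\"older if
$|G(y)-G(y')|\le c|y-y'|^\alpha$ on its domain for some $c$, where we allow
$\alpha>1$. A right inverse of $F$ on $V\subset\R^m$ is a map $G:V\to\R^n$ with
$F(G(y))=y$ for all $y\in V$.

\section{Preliminaries about generalized Jacobians}\label{pre}

The sets $\partial F(x)$ are compact and convex and depend upper
semicontinuously on $x$ (cf.\ \cite[Section~2.6]{C83},
\cite[Section~5.3]{S}). For a compact convex set $K\subset\R^{m\times n}$ we
put
\[
 \cF_K:=\{F:\R^n\to\R^m\mid F\text{ is Lipschitz and }DF\in K\text{ a.e.}\}.
\]
Density measures are positive, have mass one and vanish on Lebesgue null sets.
Hence \eqref{dens} gives $\partial F(x)\subset K$ for all $F\in\cF_K$ and all
$x$. The mean value theorem (\cite[Proposition~2.6.5]{C83},
\cite[Section~5.3]{S}) then says that for all $x,x'\in\R^n$
\begin{equation}\label{mvt}
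 F(x')-F(x)=A(x'-x)\qquad\text{for some }A\in K .
\end{equation}
The set $\cF_K$ is convex and stable under mollification. We give it the
topology of locally uniform convergence. Since weak$^*$ limits of $K$-valued
functions are $K$-valued, $\cF_K$ is closed in $C(\R^n,\R^m)$ and thus
completely metrizable.

For $\eps>0$, an {\it $\eps$-cutoff} is a smooth function
$\chi:[0,\infty)\to[0,1]$ with
\[
 \chi=1\text{ near }0,\qquad \chi=0\text{ on }[\eps,\infty),\qquad
 r|\chi'(r)|\le\eps\text{ for all }r .
\]
Such functions exist because $1/r$ is not integrable at $0$. They allow us to
reduce local questions to the classes $\cF_K$.

\begin{lemma}\label{local}
Let $x_0$ be a regular point of a locally Lipschitz map $F$. Then there is a
compact convex set $K$ of matrices of maximal rank such that $F$ agrees near
$x_0$ with a map in $\cF_K$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that the closed $2\delta$-neighborhood $K$ of
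$\partial F(x_0)$ consists of matrices of maximal rank. Fix
$A\in\partial F(x_0)$, put $F_0(x)=F(x_0)+A(x-x_0)$, and consider
$F_0+\chi(|x-x_0|)(F-F_0)$ with an $\eps$-cutoff $\chi$. Its derivative is
$(1-\chi)A+\chi DF+O(\eps)$ a.e. For small $\eps$ this belongs to $K$, since
$\dist(DF,\partial F(x_0))\le\delta$ a.e.\ near $x_0$.
\end{proof}

We also use Kirszbraun's theorem: a Lipschitz map from a subset of $\R^n$ to
$\R^m$ extends to $\R^n$ with the same constant (cf.\ \cite[2.10.43]{F}).

\section{Oriented kernels and fractal arcs}\label{arcs}

In this section and the next one we have $n=3$ and $m=2$.

\subsection{A convex cone of surjective matrices}

We write points of $\R^3$ as $(\xi,z)\in\R^2\times\R$ and put $e=(0,0,1)$ and
$P(\xi,z)=\xi$. Let $e_1,e_2,e_3\in\R^2$ be unit vectors with
$e_1+e_2+e_3=0$. For $i\in\{1,2,3\}$ and $0\le\varphi<\pi$ we define
\[
 \tau_i(\varphi):=(\sin\varphi\;e_i,\ \cos\varphi),\qquad
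 A_i(\varphi)(\xi,z):=\xi-\big((1-\cos\varphi)\,e_i\cdot\xi
 +z\sin\varphi\big)e_i .
\]
Thus $A_i(\varphi)$ is the rotation in the plane of $(e_i,0)$ and $e$ that takes
$\tau_i(\varphi)$ to $e$, followed by $P$. In particular $A_i(0)=P$, the rows of
$A_i(\varphi)$ are orthonormal, and their cross product is $\tau_i(\varphi)$.
Both $\tau_i$ and $A_i$ are $1$-Lipschitz in $\varphi$.

\begin{lemma}\label{rank}
All matrices in the compact set
\[
 K_0:=\conv\{A_i(\varphi)\mid i\in\{1,2,3\},\ 0\le\varphi\le\tfrac\pi2\}
\]
have rank $2$.
\end{lemma}

\begin{proof}
Let $A=\sum_jc_jA_{i_j}(\varphi_j)$ be a convex combination with all $c_j>0$,
and suppose that $A^Tu=0$ for a unit vector $u\in\R^2$. Then
\[
 0=u\cdot A(u,0)=1-\sum_jc_j(1-\cos\varphi_j)(e_{i_j}\cdot u)^2 .
\]
Hence $\varphi_j=\pi/2$ and $e_{i_j}=\pm u$ for all $j$. No two of the $e_i$
are parallel, so $A=A_i(\pi/2)$ for a single $i$. This matrix has rank $2$, a
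contradiction.
\end{proof}

We fix $\eta\in(0,\frac1{12}]$ such that the compact convex set
\[
 U:=\{A\in\R^{2\times3}\mid\dist(A,K_0)\le3\eta\}
\]
still consists of matrices of rank $2$. The same is then true of the convex
cone
\[
 \cC:=\{sA\mid s>0,\ A\in U\}.
\]
To measure size in $\cC$ we use the linear functional $\ell(A)=a_{11}+a_{22}$.
Since $\ell(A_i(\varphi))=1+\cos\varphi$, we have
\begin{equation}\label{ell}
 \tfrac12\le\ell\le\tfrac52\ \text{ on }U,\qquad
 |A|\le3\ell(A)\ \text{ on }\cC .
\end{equation}

Let $\nu(A)$ be the cross product of the rows of $A$. For $A\in\cC$ it spans
the kernel of $A$. We put
\[
 \Sigma:=\{\nu(A)/|\nu(A)|\mid A\in U\}.
\]
A vector $v\ne0$ is called {\it forward} if $v/|v|\in\Sigma$, and
{\it backward} if $-v$ is forward. The forward vectors form a closed set
together with $0$, and so do the backward vectors. Notice that
$\tau_i(\varphi)$ is forward for $0\le\varphi\le\frac\pi2+\eta$. So some
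forward vectors point below the horizontal plane.

\begin{lemma}\label{orient}
We have $\omega:=\dist(\Sigma,-\Sigma)\in(0,2]$. Moreover:
\begin{enumerate}
\item If $v$ is forward and $|w-v|<\frac\omega2|v|$, then $w$ is neither zero
nor backward. The same holds with forward and backward interchanged.
\item Let $K\subset\cC$ be compact and convex, let $F\in\cF_K$, and let
$F(x)=F(x')$. Then $x'-x$ is zero, forward or backward.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\nu(A)$ and $\nu(B)$ point in opposite directions for some
$A,B\in U$. All matrices $(1-t)A+tB$ annihilate $\nu(A)$, so that
$\nu((1-t)A+tB)=c(t)\nu(A)$ with $c$ continuous and $c(0)>0>c(1)$. Then $\nu$
vanishes somewhere in $U$, which is impossible. Hence the compact sets $\Sigma$
and $-\Sigma$ are disjoint. In (1) we have $w\ne0$ and
$\big|w/|w|-v/|v|\big|\le2|w-v|/|v|<\omega$. Assertion (2) follows from
\eqref{mvt}.
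\end{proof}

\subsection{Admissible polygons}

Let $N$ be a large integer and put
\[
 \theta:=\frac1N\Big(\frac\pi2+\eta\Big).
\]
Until the end of Section~\ref{maps}, the letter $C$ denotes absolute constants,
which in particular do not depend on $N$. We fix $N$ so large that
$(N-1)\theta>\pi/2$ and that the finitely many conditions of the form
$C\theta\le\min\{\eta,\omega\}$ needed below are satisfied.

A {\it state} is a pair $\sigma=(i,k)$ with $i\in\{1,2,3\}$ and
$k\in\{0,\dots,N\}$, where the three pairs $(i,0)$ are identified. We call $k$
the {\it level} of $\sigma$. The states $(i,k)$ and $(i,k+1)$ are
{\it neighbors}. This defines a graph with three legs, whose distance function
we denote by $d$. We put
\[
 \tau(\sigma):=\tau_i(k\theta),\qquad A(\sigma):=A_i(k\theta).
\]
Then $\tau(\sigma)$ is forward, $A(\sigma)\tau(\sigma)=0$, and
\begin{equation}\label{states}
 \dist(A(\sigma),K_0)\le\eta,\qquad
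 |\tau(\sigma)-\tau(\sigma')|,\ |A(\sigma)-A(\sigma')|
 \le\theta\,d(\sigma,\sigma').
\end{equation}

An {\it admissible polygon} of mesh $\rho_0>0$ is an injective continuous map
$\gamma_0:[0,b]\to\R^3$ with the following properties. The interval $[0,b]$ is
divided into intervals of length $\rho_0$. On each of them $\gamma_0$ has a
constant derivative $\tau(\sigma)$, where $\sigma$ has level at most $N-1$. The
states of adjacent intervals are equal or neighbors.

\begin{proposition}\label{polygon}
Let $W\subset\R^3$ be open and connected, and let $x^+,x^-\in W$ be distinct.
Then there is an admissible polygon $\gamma_0:[0,b]\to W$ with
$\gamma_0(0)=x^+$ and $|\gamma_0(b)-x^-|\le1$.
\end{proposition}

\begin{proof}
The sum of the three vectors $\tau(i,N-1)$ is a negative multiple of $e$. Thus
the convex cone generated by them and $e$ contains $\pm e$ and all $(e_i,0)$,
and so it equals $\R^3$. We join $x^+$ to $x^-$ by a polygon in $W$, cut it
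into short pieces, and replace each piece by at most four short edges in these
four directions. After merging consecutive edges with equal states and
inserting edges of length zero, we have a polygon in $W$ with directions
$\tau(\sigma_1),\dots,\tau(\sigma_q)$ and lengths $c_1,\dots,c_q\ge0$. All
levels are at most $N-1$, and consecutive states are neighbors.

We claim that the polygon with these directions is injective for all positive
$(c_1,\dots,c_q)$ outside a finite union of proper subspaces of $\R^q$. A
double point gives indices $j<j'$ and a relation
\begin{equation}\label{double}
 s\,\tau(\sigma_j)+\sum_{j<l<j'}c_l\,\tau(\sigma_l)+s'\tau(\sigma_{j'})=0
\end{equation}
whose coefficients are nonnegative and not all zero. Let $E$ be the span of
$\tau(\sigma_j)$ and $\tau(\sigma_{j'})$. If $\tau(\sigma_l)\notin E$ for some
$j<l<j'$, then \eqref{double}, read modulo $E$, confines $(c_1,\dots,c_q)$ to a
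proper subspace. Otherwise $E$ contains $\tau(\sigma_j)$ and
$\tau(\sigma_{j+1})$, so it is the plane spanned by $e$ and some $(e_i,0)$. Then
all directions in \eqref{double} are of the form $\tau_i(\varphi)$ with this $i$
and $0\le\varphi\le N\theta<\pi$. They have positive scalar product with
$\tau_i(N\theta/2)$, and \eqref{double} is impossible. This proves the claim.

It remains to replace the lengths by nearby positive rational numbers outside
these subspaces, and to let $1/\rho_0$ be a common denominator.
\end{proof}

\subsection{Fractal arcs}\label{fractal}

Let $\gamma_0:[0,b]\to\R^3$ be an admissible polygon with mesh $\rho_0$ and
image $\Gamma_0$. By injectivity there is $d_0\in(0,\rho_0]$ such that
\begin{equation}\label{d0}
 |\gamma_0(t)-\gamma_0(s)|\ge2d_0\qquad\text{whenever }|t-s|\ge5\rho_0 .
\end{equation}
The construction depends on a further integer $j_0\ge0$, the {\it delay}. We
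always assume that
\[
 \rho:=5^{-j_0}\rho_0\le d_0/4 .
\]

The intervals of {\it generation} $j\ge0$ are the closed intervals obtained by
dividing $[0,b]$ into parts of length $5^{-j}\rho_0$. Each of them has five
{\it children} in the next generation. To each such interval $I$ we assign a
state $\sigma_I$ and a speed $v_I\ge1$. In generation $0$ we take the states of
$\gamma_0$ and speed $1$. Now let $I$ have generation $j$, state $(i,k)$ and
speed $v$. Its first and last child always inherit state and speed. If $j<j_0$
or $k=N$, so do the three middle children. Otherwise the middle children
receive the following data:
\[
\begin{array}{c|c|c}
 &\text{states}&\text{speeds}\\ \hline
 k=0&(1,1),\ (2,1),\ (3,1)&v/\cos\theta,\ v/\cos\theta,\ v/\cos\theta\\
 0<k<N&(i,k-1),\ (i,k),\ (i,k+1)&v/\cos\theta,\ v,\ v/\cos\theta
\end{array}
\]
We put
\[
 X_I:=v_I\,\tau(\sigma_I),\qquad r_I:=v_I|I| .
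\]
Because of
\[
 \sum_{i=1}^3\tau(i,1)=3\cos\theta\;e,\qquad
 \tau(i,k-1)+\tau(i,k+1)=2\cos\theta\;\tau(i,k),
\]
the vector $X_I$ is the mean of the vectors $X_{I'}$ of its children. Moreover
$|X_{I'}-X_I|\le v_I\tan\theta$ for each child. Let $\gamma_j$ be the polygon
that starts at $\gamma_0(0)$ and has derivative $X_I$ on each interval $I$ of
generation $j$.

\begin{lemma}\label{arc}
The construction has the following properties.
\begin{enumerate}
\item If $I'$ is a child of $I$, then $r_I/5\le r_{I'}\le r_I/4$. If $I,I'$
belong to the same generation and $\dist(I,I')\le125|I|$, then
$d(\sigma_I,\sigma_{I'})\le C$ and $r_{I'}\le2r_I$.
\item The $\gamma_j$ converge uniformly to a curve $\gamma$ with the same end
points as $\gamma_0$ and with $|\gamma-\gamma_0|\le\rho$. For $s\in I$ and
$|t-s|\le125|I|$ we have
\begin{equation}\label{chord}
 |\gamma(t)-\gamma(s)-(t-s)X_I|\le C\theta\,r_I .
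\end{equation}
\item Let $s\ne t$ and $|\gamma(t)-\gamma(s)|<d_0$. Then there is a generation
whose intervals satisfy $|I|<|t-s|\le5|I|$. For each $I\ni s$ of this
generation,
\[
 \tfrac12r_I\le|\gamma(t)-\gamma(s)|\le6r_I,\qquad
 |\gamma(t)-\gamma(s)-(t-s)X_I|\le\tfrac\omega4|(t-s)X_I| .
\]
In particular, $\gamma$ is injective.
\item The arc $\Gamma:=\gamma([0,b])$ has Lebesgue measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (1) holds since $\cos\theta\ge4/5$. Two adjacent
intervals of the same generation $j\ge1$ either have the same parent or carry
the data of their two adjacent parents. By induction, their states have
distance at most $2$ and their speeds have ratio at most $1/\cos\theta$. This
gives the second assertion of (1) and, with \eqref{states}, also
\begin{equation}\label{near}
 |X_{I'}-X_I|\le C\theta\,v_I
\end{equation}
for such $I,I'$.

For (2) let $I$ have generation $j$. By the mean value property,
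$\gamma_{j+1}=\gamma_j$ at the end points of $I$. Hence
$|\gamma_{j+1}-\gamma_j|\le r_I\tan\theta$ on $I$. Summing over the later
generations and using (1), we get uniform convergence and
\begin{equation}\label{tail}
 |\gamma-\gamma_j|\le2\theta\,r_I\qquad\text{on }I .
\end{equation}
Since $\gamma_{j_0}=\gamma_0$ and $r_I=\rho$ in generation $j_0$, this gives
$|\gamma-\gamma_0|\le\rho$. Integration of \eqref{near} gives \eqref{chord} for
$\gamma_j$, and \eqref{tail} and (1) transfer it to $\gamma$.

In (3) we have $|t-s|<5\rho_0$ by \eqref{d0} and $\rho\le d_0/4$. So the
required generation exists. We then have $r_I<|(t-s)X_I|\le5r_I$, and both
estimates follow from \eqref{chord} and $C\theta\le\omega/4\le1/2$.

By \eqref{chord}, the diameter of $\gamma(I)$ is at most $2r_I$. Thus $\Gamma$
is covered by $5^jb/\rho_0$ sets of diameter at most $2\cdot4^{-j}\rho_0$,
which implies (4).
\end{proof}

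We now use that the legs of the tripod are longer than $\pi/2$. Since
$\theta>\frac\pi{2N}$, the numbers
\[
 \kappa:=\frac{\cos\frac\pi{2N}}{\cos\theta},\qquad
 \lambda:=\frac{3+2\kappa}5,\qquad \beta:=\frac{\log\lambda}{\log5}
\]
satisfy $\kappa>1$, $\lambda>1$ and $\beta>0$.

\begin{proposition}\label{proj}
There is a surjective map $p:\Gamma\to\Gamma_0$ that is $(1+\beta)$-H\"older,
is $28N$-Lipschitz, and satisfies $|p(x)-x|\le2\rho$ on $\Gamma$.
\end{proposition}

\noindent
The H\"older constant depends on the delay. It is important later that the
Lipschitz constant depends neither on the delay nor on the polygon.

\begin{proof}
Put $h(k):=\cos\frac{k\pi}{2N}$, and give an interval $I$ whose state has level
$k$ the weight $w_I:=h(k)r_I$. If $I$ has generation at least $j_0$ and $k<N$,
then the weights of its children add up to
\[
 \frac{2+3\kappa}5\,w_I\quad\text{if }k=0,\qquad
 \frac{3+2\kappa}5\,w_I\quad\text{if }0<k<N .
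\]
Here we have used $h(k-1)+h(k+1)=2h(k)\cos\frac\pi{2N}$. In both cases the sum
is at least $\lambda w_I>0$.

We give mass $\mu(I)=|I|$ to all intervals of generation at most $j_0$. From
then on we divide the mass of an interval among its children in proportion to
their weights. Intervals of level $N$ and their descendants get no mass. In
generation $j_0$ we have $\mu(I)\le Nw_I$, because
$h(N-1)=\sin\frac\pi{2N}\ge\frac1N$. By induction,
$\mu(I)\le N\lambda^{j_0-j}w_I$ in each generation $j\ge j_0$. There we also
have $\lambda^{j_0-j}=(|I|/\rho)^\beta\le(r_I/\rho)^\beta$. In the earlier
generations, $\mu(I)=r_I\ge\rho$. Consequently
\begin{equation}\label{mass}
 \mu(I)\le Nr_I\min\{1,(r_I/\rho)^\beta\}\qquad\text{for all }I .
\end{equation}
The masses tend to zero uniformly, so they define a Borel measure $\mu$ without
atoms. The function $u(t):=\mu([0,t])$ is nondecreasing, maps $[0,b]$ onto
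itself, and fixes the multiples of $\rho$. We define
\[
 p(\gamma(t)):=\gamma_0(u(t)).
\]
Then $p$ is surjective. Since $\gamma_0$ is $1$-Lipschitz,
$|p(x)-x|\le2\rho$.

Let $x=\gamma(s)$, $x'=\gamma(t)$ and $\delta=|x-x'|>0$. If $\delta\ge d_0$,
then $|p(x)-p(x')|\le\delta+4\rho\le2\delta$. If $\delta<d_0$, we take $I$ from
Lemma~\ref{arc}~(3). The parameters between $s$ and $t$ are covered by at most
seven intervals $I'$ of this generation, and each has
$r_{I'}\le2r_I\le4\delta$. By \eqref{mass},
\[
 |p(x)-p(x')|\le|u(s)-u(t)|\le28N\delta\,\min\{1,(4\delta/\rho)^\beta\}.
\]
The two cases together give both the Lipschitz and the H\"older estimate.
\end{proof}

\section{Maps that are flat along an arc}\label{maps}

We keep the notation of Section~\ref{fractal}. Our first step is a map that
vanishes on $\Gamma$ and has its derivatives in $U$.

\begin{proposition}\label{whitney}
On $\Omega:=\{x\in\R^3\mid\dist(x,\Gamma)<d_0/6\}$ there is a locally Lipschitz
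map $H:\Omega\to\R^2$ with
\[
 |H(x)|\le3\dist(x,\Gamma)\ \text{ for all }x\in\Omega,\qquad
 \dist(DH,K_0)\le2\eta\ \text{ a.e.}
\]
\end{proposition}

\begin{proof}
We use a smooth, locally finite Whitney partition of unity $(\psi_a)$ on
$\R^3\setminus\Gamma$ (cf.\ \cite[Chapter~VI]{St}, with sufficiently fine
cubes). Thus there are points $x_a$ such that, with $d_a:=\dist(x_a,\Gamma)$,
the support of $\psi_a$ lies in the ball of radius $d_a/2$ around $x_a$ and
$|\nabla\psi_a|\le C/d_a$. Each point lies in at most $C$ supports.

For $d_a\le\rho_0$ we choose $s_a$ with $|x_a-\gamma(s_a)|=d_a$ and a nested
sequence of intervals containing $s_a$, one from each generation. Let $I_a$ be
the last interval of this sequence with $r_{I_a}\ge d_a$. Then $r_{I_a}<5d_a$.
We put
\[
 B_a:=A(\sigma_{I_a}),\qquad H_a(x):=B_a(x-\gamma(s_a)),
\]
and define $H:=\sum_a\psi_aH_a$ on $\Omega\setminus\Gamma$ and $H:=0$ on
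$\Gamma$.

Fix $x\in\Omega\setminus\Gamma$ and let $\delta=\dist(x,\Gamma)$. We only
consider indices $a$ for which $x$ lies in the support of $\psi_a$. For these
we have $\frac23\delta\le d_a\le2\delta<\rho_0$, so that $H_a$ is defined, and
\begin{equation}\label{sizes}
 |x-\gamma(s_a)|\le3\delta,\qquad \tfrac23\delta\le r_{I_a}\le10\delta .
\end{equation}
In particular $|H(x)|\le3\delta$. We claim that any two such indices $a,a'$
satisfy
\begin{equation}\label{compat}
 |B_a-B_{a'}|\le C\theta,\qquad |H_a(x)-H_{a'}(x)|\le C\theta\delta .
\end{equation}
We may assume that $|I_a|\ge|I_{a'}|$. We have
$|\gamma(s_a)-\gamma(s_{a'})|\le6\delta<d_0$. If $s_a\ne s_{a'}$, we apply
Lemma~\ref{arc}~(3) with $I$ taken from the nested sequence for $s_a$. This
gives $r_I\le12\delta\le18r_{I_a}$. Passing to a parent multiplies $r$ by at
least $4$, so $|I|\le25|I_a|$. Hence in any case
\[
 |s_a-s_{a'}|\le125|I_a| .
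\]
Let $I'\supset I_{a'}$ be the interval with $|I'|=|I_a|$. By
Lemma~\ref{arc}~(1), $d(\sigma_{I_a},\sigma_{I'})\le C$ and
$r_{I'}\le20\delta\le30r_{I_{a'}}$. Thus $I'$ and $I_{a'}$ are at most two
generations apart, and $d(\sigma_{I'},\sigma_{I_{a'}})\le2$. With
\eqref{states} we obtain the first estimate in \eqref{compat}. For the second
one we write
\[
 H_a(x)-H_{a'}(x)=(B_a-B_{a'})(x-\gamma(s_{a'}))
 +B_a(\gamma(s_{a'})-\gamma(s_a))
\]
and use \eqref{sizes}, \eqref{chord} and $B_aX_{I_a}=0$.

Since $\sum_{a'}\nabla\psi_{a'}(x)=0$, we have
\[
 DH(x)-B_a=\sum_{a'}\psi_{a'}(x)(B_{a'}-B_a)
 +\sum_{a'}\big(H_{a'}(x)-H_a(x)\big)\otimes\nabla\psi_{a'}(x).
\]
By \eqref{compat} this has norm at most $C\theta\le\eta$. With \eqref{states}
we get $\dist(DH,K_0)\le2\eta$ on $\Omega\setminus\Gamma$, that is, a.e.\ on
$\Omega$.

Finally, consider a segment $[x,x']\subset\Omega$. Then
$|H(x)-H(x')|\le3|x-x'|$. If the segment misses $\Gamma$, this follows from the
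bound for $DH$. Otherwise it follows from $|H|\le3\dist(\cdot,\Gamma)$.
\end{proof}

We can now specify the set of matrices for our examples. We put
\[
 L:=300N,\qquad \Lambda:=L/\eta,
\]
and define
\begin{equation}\label{Kstar}
 K_*:=\{A\in\cC\mid1\le\ell(A)\le3+3\Lambda\},\qquad
 Q:=\{A\in\inte\cC\mid1<\ell(A)<3\}.
\end{equation}
The set $K_*$ is compact and convex and consists of matrices of rank $2$. The
set $Q\subset K_*$ is open and contains $P$, and $|A|\le9$ on $Q$ by
\eqref{ell}. Where the derivative of a map lies in $Q$, there is enough room in
$K_*$ to make the map flat along an arc.

\begin{theorem}\label{modify}
Let $F_1\in\cF_{K_*}$ be smooth, let $W\subset\R^3$ be open with $DF_1\in Q$ on
$W$, let $\gamma_0$ be an admissible polygon in $W$, and let $\delta>0$. If the
delay is sufficiently large, then there is $F\in\cF_{K_*}$ with
\[
 |F-F_1|\le\delta\ \text{ on }\R^3,\qquad F=F_1\circ p\ \text{ on }\Gamma .
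\]
In particular, $F(\Gamma)\subset F_1(W)$ and $F$ is $(1+\beta)$-H\"older on
$\Gamma$.
\end{theorem}

\noindent
The correction needed on $\Gamma$ is uniformly small, but its Lipschitz
constant is not. We absorb it in a large multiple of $H$, which does not change
the values on $\Gamma$.

\begin{proof}
For small $\eps\in(0,d_0/6)$, the closed $2\eps$-neighborhood $Z$ of $\Gamma_0$
lies in $W$, we have $3\Lambda\eps\le\delta/2$, and
\begin{equation}\label{room}
 DF_1(x)+E\in Q\qquad\text{for all }x\in Z\text{ and }|E|\le3\Lambda\eps .
\end{equation}
We fix such an $\eps$ and an $\eps$-cutoff $\chi$. Then we take the delay so
large that $3\rho<\eps$, $2L\rho\le\delta/2$, and $\chi=1$ on $[0,\rho]$. We
write $D(x):=\dist(x,\Gamma)$ and notice that $\{D\le\eps\}\subset Z$.

Define $g:=F_1\circ p-F_1$ on $\Gamma$ and $g:=0$ on $\{D\ge\rho\}$. For
$x\in\Gamma$, the map $F_1$ is $9$-Lipschitz on the closed ball of radius
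$3\rho$ around $x$. Hence $|g(x)|\le18\rho$ by Proposition~\ref{proj}. If
$x'\in\Gamma$ and $|x-x'|\le\rho$, then this ball contains $x'$, $p(x)$ and
$p(x')$, so that
\[
 |g(x)-g(x')|\le9(28N+1)|x-x'|\le L|x-x'| .
\]
For all other $x'$ in the domain of $g$ we have $|x-x'|\ge\rho$ and thus
$|g(x)-g(x')|\le36|x-x'|$. By Kirszbraun's theorem, $g$ extends to an
$L$-Lipschitz map on $\R^3$. The extension satisfies $|g|\le2L\rho$. We put
\[
 F:=F_1+\Lambda\,(\chi\circ D)\,H+g ,
\]
where the middle term is zero outside $\Omega$. Then $F$ is locally Lipschitz,
$F=F_1\circ p$ on $\Gamma$, and $|F-F_1|\le3\Lambda\eps+2L\rho\le\delta$.

It remains to show that $DF\in K_*$ a.e. On $\{D\ge\eps\}$ we have $F=F_1$.
Almost everywhere on $\{D<\eps\}$ we can write
\begin{equation}\label{split}
 DF=(DF_1+E)+sB\qquad\text{with}\quad
 |E|\le3\Lambda\eps,\quad 0\le s\le\Lambda,\quad B\in U .
\end{equation}
Indeed, on $\{D<\rho\}$ we take $E=0$, $s=\Lambda$ and $B=DH+Dg/\Lambda$, and we
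use $|Dg|/\Lambda\le\eta$. On $\{\rho\le D<\eps\}$ we have $Dg=0$ a.e., and we
take $s=\Lambda\,\chi\circ D$, $B=DH$ and
$E=\Lambda(\chi'\circ D)\,H\otimes\nabla D$. Here $|E|\le3\Lambda\eps$, since
$|H|\le3D$ and $r|\chi'(r)|\le\eps$. As $\cC$ is a convex cone, \eqref{room} and
\eqref{split} give $DF\in\cC$. With \eqref{ell} they also give
$1<\ell(DF)<3+3\Lambda$.
\end{proof}

The next result shows how such an arc obstructs right inverses.

\begin{proposition}\label{block}
Let $F\in\cF_{K_*}$ be $(1+\beta)$-H\"older on $\Gamma$, and let $G$ be an
$\alpha$-H\"older right inverse of $F$ on a set containing $F(\Gamma)$, where
$\alpha(1+\beta)>1$. Put
\[
 w(t):=\gamma(t)-G(F(\gamma(t))),\qquad t\in[0,b].
\]
If $w(0)$ is not backward, then $w(b)$ is not backward.
\end{proposition}

\begin{proof}
The function $w$ is continuous. By Lemma~\ref{orient}~(2), each $w(t)$ is zero,
forward or backward. Suppose that $w(b)$ is backward. The set of all $t$ for
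which $w(t)$ is zero or forward is closed and contains $0$. Let $s<b$ be its
largest element. Then $w(t)$ is backward for all $t>s$. So $w(s)$ is also zero
or backward, and therefore $w(s)=0$. For $t\downarrow s$ we obtain
\[
 |w(t)-(\gamma(t)-\gamma(s))|=|G(F(\gamma(t)))-G(F(\gamma(s)))|
 =O\big(|\gamma(t)-\gamma(s)|^{\alpha(1+\beta)}\big).
\]
By Lemma~\ref{arc}~(3), for $t>s$ close to $s$ there is a forward vector
$v=(t-s)X_I$ with $|\gamma(t)-\gamma(s)-v|\le\frac\omega4|v|$. Since
$\alpha(1+\beta)>1$, we get $|w(t)-v|<\frac\omega2|v|$ if $t-s$ is small
enough. Then $w(t)$ is not backward by Lemma~\ref{orient}~(1), a contradiction.
\end{proof}

\section{Applications}\label{app}

We now draw the consequences for the equation $F(x)=y$. To pass to dimensions
$n>m\ge2$, we associate with $F:\R^3\to\R^2$ the map
\begin{equation}\label{stab}
 \widehat F:\R^3\times\R^{m-2}\times\R^{n-m-1}\to\R^2\times\R^{m-2},\qquad
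 \widehat F(x,x',x''):=(F(x),x').
\end{equation}
The set $\widehat K_*:=\{\widehat A\mid A\in K_*\}\subset\R^{m\times n}$ is
compact and convex and consists of matrices of rank $m$. If $F\in\cF_{K_*}$,
then $\widehat F\in\cF_{\widehat K_*}$. Every point of $\R^n$ is a regular
point of every map in $\cF_{\widehat K_*}$.

\subsection{Level sets}

\begin{theorem}\label{level}
Let $n>m\ge2$. Then there is a map in $\cF_{\widehat K_*}$ whose zero set has
Hausdorff dimension at least $n-m+\beta$.
\end{theorem}

\noindent
Such a set is not a countable union of Lipschitz images of subsets of
$\R^{n-m}$. By the coarea formula, this can only happen for a null set of
levels.

\begin{proof}
We apply Theorem~\ref{modify} with $F_1=P$, $W=\R^3$ and $\gamma_0(t)=te$ on
$[0,1]$. This gives $F\in\cF_{K_*}$ with $F=P\circ p=0$ on $\Gamma$. Since $p$
is $(1+\beta)$-H\"older and maps $\Gamma$ onto a segment,
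$\dim\Gamma\ge1+\beta$. The zero set of $\widehat F$ contains
$\Gamma\times\{0\}\times\R^{n-m-1}$. The assertion follows, because the
dimension of a product of Borel sets is at least the sum of their dimensions
(cf.\ \cite[Theorem~8.10]{Ma}).
\end{proof}

\subsection{Right inverses}

The following is our main result.

\begin{theorem}\label{generic}
Let $K_*\subset\R^{2\times3}$ be given by \eqref{Kstar}. Then $\cF_{K_*}$
contains a dense $G_\delta$ set of maps $F$ with the following property. If
$V\subset\R^2$ is open and nonempty and $\alpha>1/(1+\beta)$, then $F$ has no
$\alpha$-H\"older right inverse on $V$. In particular, $F$ has no Lipschitz
right inverse on $V$.
\end{theorem}

\noindent
Notice that the right inverse is not required to pass through a prescribed
point.

\begin{proof}
Let $\Delta\subset\R^2$ be a closed disc with center $y_0$, let $R>0$, and let
$1/(1+\beta)<\alpha<1$. Denote by $\cG$ the set of all $F\in\cF_{K_*}$ that
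have a right inverse $G$ on $\Delta$ with
\begin{equation}\label{Gbounds}
 |G(y)|\le R,\qquad |G(y)-G(y')|\le R|y-y'|^\alpha
 \qquad\text{for }y,y'\in\Delta .
\end{equation}
Countably many such sets cover all maps that lack the asserted property. Each
$\cG$ is closed by the Arzel\`a--Ascoli theorem. By Baire's theorem it is
therefore enough to show that $\cG$ has no interior points.

The smooth maps $F_0$ with $DF_0\in\inte K_*$ everywhere are dense in
$\cF_{K_*}$. To see this, mollify and take a convex combination with
$P\in\inte K_*$. So let $F_0\in\cG$ be such a map. We approximate it uniformly
by maps in $\cF_{K_*}\setminus\cG$.

\smallskip
{\it Step 1: a long arc in a level set.}
Since $F_0\in\cG$, there is $x_0$ with $F_0(x_0)=y_0$. Let $c:\R\to\R^3$ be the
integral curve of $\nu(DF_0)/|\nu(DF_0)|$ with $c(0)=x_0$. It parametrizes a
component of the one-dimensional submanifold $F_0^{-1}(y_0)$, which is a closed
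subset of $\R^3$. By Lemma~\ref{orient}, on any interval where $c(s)\ne x_0$
the vector $c(s)-x_0$ is always forward or always backward. Since $c'$ is
forward, this vector is forward immediately after each of its zeros and
backward immediately before. Hence it has no zero other than $s=0$, it is
forward for $s>0$, and it is backward for $s<0$. In particular the component is
not a circle, so $|c(s)|\to\infty$ as $s\to\pm\infty$. We choose $s^-<0<s^+$
such that $x^\pm:=c(s^\pm)$ satisfy
\begin{equation}\label{far}
 \tfrac\omega2|x^\pm-x_0|>R+|x_0|+1 ,
\end{equation}
and we put $S:=c([s^-,s^+])$.

\smallskip
{\it Step 2: normalization of the derivative along $S$.}
Let $\zeta:\R^3\to[0,1]$ be smooth with compact support and $\zeta=1$ on $S$.
With an $\eps$-cutoff $\chi$ we define
\[
 f:=\zeta\Big(\frac2{\ell(DF_0)}-1\Big),\qquad
 F_1:=F_0+f\,\chi(|F_0-y_0|)\,(F_0-y_0).
\]
The map $F_1$ is smooth and equals $F_0$ outside the support of $\zeta$.
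Uniformly on $\R^3$ we have
\[
 F_1=F_0+O(\eps),\qquad
 DF_1=\big(1+f\chi(|F_0-y_0|)\big)DF_0+O(\eps).
\]
The main term of $DF_1(x)$ lies on the segment from $DF_0(x)$ to
$2DF_0(x)/\ell(DF_0(x))$. For $x$ in the support of $\zeta$, these segments
fill a compact subset of $\inte K_*$ that does not depend on $\eps$. Thus
$F_1\in\cF_{K_*}$ for small $\eps$. On $S$ we have $F_1=y_0$ and
$DF_1=2DF_0/\ell(DF_0)\in Q$. So $S$ has a connected open neighborhood $W$ on
which $DF_1\in Q$ and $F_1\in\Delta$.

\smallskip
{\it Step 3: an arc in the wrong direction.}
Proposition~\ref{polygon} provides an admissible polygon in $W$ that starts at
$x^+$ and ends within distance $1$ of $x^-$. By Theorem~\ref{modify} there are
an arc $\gamma$ with the same end points and a map $F\in\cF_{K_*}$, uniformly
as close to $F_1$ as we wish, such that $F(\Gamma)\subset\Delta$ and $F$ is
$(1+\beta)$-H\"older on $\Gamma$.

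Suppose that $F$ has a right inverse $G$ on $\Delta$ with \eqref{Gbounds}, and
define $w$ as in Proposition~\ref{block}. Then
\[
 |w(0)-(x^+-x_0)|\le R+|x_0|,\qquad |w(b)-(x^--x_0)|\le R+|x_0|+1 .
\]
Here $x^+-x_0$ is forward and $x^--x_0$ is backward. By \eqref{far} and
Lemma~\ref{orient}~(1), $w(0)$ is not backward, and $w(b)$ is neither zero nor
forward. By Lemma~\ref{orient}~(2), $w(b)$ is then backward. This contradicts
Proposition~\ref{block}. Hence $F\notin\cG$.
\end{proof}

\begin{corollary}\label{noinv}
Let $n>m\ge2$. Then there is a map in $\cF_{\widehat K_*}$ that has no
$\alpha$-H\"older right inverse on any nonempty open subset of $\R^m$, for any
$\alpha>1/(1+\beta)$.
\end{corollary}

\begin{proof}
Take $F$ from Theorem~\ref{generic}. If $G$ is a right inverse of $\widehat F$
near a point $(y_0,x_0')$, then the first three components of $G(\cdot,x_0')$
form a right inverse of $F$ near $y_0$ with the same H\"older exponent.
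\end{proof}

Some H\"older exponent can always be achieved.

\begin{theorem}\label{holder}
Let $K\subset\R^{m\times n}$ be a compact convex set of matrices of rank $m$.
Then there are $\alpha\in(0,1)$ and $C>0$, depending only on $K$, with the
following property. For all $F\in\cF_K$ and $x_0\in\R^n$, with $y_0:=F(x_0)$,
there is a right inverse $G$ of $F$ on $\R^m$ such that $G(y_0)=x_0$ and
\begin{equation}\label{hest}
 |G(y)-G(y')|\le C\big(|y-y_0|+|y'-y_0|\big)^{1-\alpha}|y-y'|^\alpha
 \qquad\text{for all }y,y'\in\R^m .
\end{equation}
\end{theorem}

\noindent
By Lemma~\ref{local} this gives a H\"older continuous local right inverse at
every regular point if $n\ge m$. For $y'=y_0$, estimate \eqref{hest} is
calmness at $y_0$. So the theorem sharpens the local selection theorem of
\cite{AIZ}. In the proof we follow solutions through the family of
mollifications of $F$, in the manner of Moser \cite{Mo}.

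\begin{proof}
We may assume that $x_0=0$ and $y_0=0$. In this proof, constants may depend on
$K$. For $r>0$ let $F_r(x)=\int F(x-rz)\phi(z)\,dz$ with a standard mollifier
$\phi$. Then $DF_r\in K$, $|F_r-F|\le Cr$ and $|\partial_rF_r|\le C$, and all
second derivatives with respect to $(x,r)$ are bounded by $C/r$. Hence the
right inverse
\[
 B(x,r):=DF_r(x)^T\big(DF_r(x)DF_r(x)^T\big)^{-1}
\]
of $DF_r(x)$ is bounded by $C$, and its first derivatives are bounded by $C/r$.

For $y\ne0$ consider the vector field
$x\mapsto B(x,|y|)\big(y-F_{|y|}(0)\big)$. It is bounded by $C|y|$, and its
derivatives with respect to $x$ and $y$ are bounded by $C$. Let $z(y)$ be the
point that its flow reaches from $0$ at time $1$. Along this flow, $F_{|y|}$
changes at the constant rate $y-F_{|y|}(0)$. Therefore
\[
 F_{|y|}(z(y))=y,\qquad |z(y)|\le C|y|,\qquad |Dz(y)|\le C .
\]
With $z(0):=0$, the map $z$ is $C$-Lipschitz on $\R^m$.

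Next let $Y(x,r):=-B(x,r)\,\partial_rF_r(x)$. Then $|Y|\le C$ and
$|D_xY|\le M/r$ with a constant $M>0$. For $y\ne0$ we solve
\[
 x_y'(r)=Y(x_y(r),r)\ \text{ for }0<r\le|y|,\qquad x_y(|y|)=z(y).
\]
The value $F_r(x_y(r))$ is constant in $r$ and thus equals $y$. Since $Y$ is
bounded, $G(y):=\lim_{r\downarrow0}x_y(r)$ exists, and we have $F(G(y))=y$ and
$|G(y)|\le C|y|$. We put $G(0):=0$.

Let $\alpha:=1/(M+1)$, $|y|\le|y'|$ and $\delta:=|y-y'|>0$. If $|y|\le\delta$,
then $|G(y)-G(y')|\le C\delta$, which implies \eqref{hest}. Otherwise put
$r_0:=|y|>\delta$. We have $|x_y(r_0)-x_{y'}(r_0)|\le C\delta$, and Gronwall's
inequality gives
\[
 |G(y)-G(y')|\le|x_y(r)-x_{y'}(r)|+Cr\le C\delta\,(r_0/r)^M+Cr
 \qquad\text{for }0<r\le r_0 .
\]
The choice $r=\delta^\alpha r_0^{1-\alpha}$ yields \eqref{hest}.
\end{proof}

\subsection{Normal forms}

We say that $F$ has a {\it Lipschitz normal form} at $x$ if there are
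bi-Lipschitz maps $\Phi$ and $\Psi$, from open neighborhoods of $x$ and $F(x)$
onto open subsets of $\R^n$ and $\R^m$, such that $\Psi\circ F\circ\Phi^{-1}$
agrees near $\Phi(x)$ with an affine map of maximal rank.

\begin{theorem}\label{normal}
For $n,m\ge1$ the following assertions are equivalent:
\begin{enumerate}
\item Every locally Lipschitz map from an open subset of $\R^n$ to $\R^m$ has a
Lipschitz normal form at each of its regular points.
\item We have $m=1$ or $n\le m$.
\end{enumerate}
For $n\ge m$ they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{2}
\item Every such map $F$ has a Lipschitz right inverse near $F(x)$ for each
regular point $x$.
\item If all points are regular for such a map, then all its level sets have
Hausdorff dimension at most $n-m$.
\end{enumerate}
\end{theorem}

\noindent
The sufficiency of (2) uses only standard arguments, which we include to
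complete the classification.

\begin{proof}
For $n\ge m$, assertion (1) clearly implies (3) and (4). If $n>m\ge2$, then (3)
fails by Corollary~\ref{noinv} and (4) fails by Theorem~\ref{level}. So it
remains to show that (2) implies (1). By Lemma~\ref{local} we may assume that
$F\in\cF_K$ for a compact convex set $K$ of matrices of maximal rank.

Let $n\le m$. There is $c>0$ with $|Av|\ge c|v|$ for all $A\in K$ and
$v\in\R^n$. Fix $A\in K$ and put $F^t:=(1-t)A+tF\in\cF_K$ for $t\in[0,1]$. By
\eqref{mvt}, each $F^t$ is injective with a $(1/c)$-Lipschitz inverse on its
image. By Kirszbraun's theorem, $(F-A)\circ(F^t)^{-1}$ extends to a map
$g_t:\R^m\to\R^m$ with a Lipschitz constant $M>0$ independent of $t$. For
$0<\delta<1/M$, the map $\mathrm{id}+\delta g_t$ is a bi-Lipschitz
homeomorphism of $\R^m$, and $F^{t+\delta}=(\mathrm{id}+\delta g_t)\circ F^t$
as long as $t+\delta\le1$. After finitely many steps we see that $F$ is $A$
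followed by a bi-Lipschitz homeomorphism of $\R^m$.

Let $m=1$. Since $0\notin K$, there is $v\in\R^n$ with $Av>0$ for all $A\in K$.
Let $\Pi:\R^n\to\R^{n-1}$ be linear with kernel $\R v$. Then the derivatives of
$\Phi:=(F,\Pi)$ lie in a compact convex set of invertible matrices. By the
previous case, $\Phi$ is a bi-Lipschitz homeomorphism of $\R^n$, and
$F\circ\Phi^{-1}$ is the first coordinate function.
\end{proof}

We have made no attempt to optimize $\beta$. Our results also do not decide
whether the exponent in Theorem~\ref{holder} can be chosen independently of
$K$, or whether regular level sets are always topological manifolds.

\end{document}
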